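\documentclass{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{literature}[theorem]{Literature}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\eps}{\epsilon}
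\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Dens}{\mathrm{Dens}}

\begin{document}

\title{\Large\bf Field Theory in Thickened Smooth Sets beyond Locality:\\
Critical Sets and a Sharp Borel Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Working in the Cahiers topos of thickened smooth sets, Giotopoulos and Sati proved that the critical plots of a local action form a sheaf. They also proved that the Taylor series of a given functional computes its restriction to the infinitesimal neighborhood $\D_\phi\hookrightarrow\CF$ of a field. We strengthen both theorems. The critical plots form a sheaf for \emph{every} smooth functional on the sections of any fiber bundle, with no assumption of locality, compactness or orientability. The maps out of $\D_\phi$ are exactly the formal power series, and such a series extends to all of $\CF$ if and only if its coefficients satisfy one uniform support condition. In particular, on a compact spacetime every perturbative action is the restriction of a non-perturbative one. If the vertices are local, of unbounded order, the extension can be given a smooth Euler--Lagrange operator and an arbitrarily short range of nonlocality.

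The analytic input is a Borel theorem: a nuclear Fr\'echet space realizes every formal power series by a smooth function if and only if it has Vogt's property (DN). Nuclearity cannot be dropped, because Borel's theorem fails on the Banach space $\ell^1\oplus c_0$.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{GS25}, Giotopoulos and Sati formulate bosonic field theory among \emph{thickened smooth sets}, the sheaves on Cartesian spaces with infinitesimal directions. Their account of dynamics rests on two theorems about the space $\CF=\mathbf{\Gamma}_M(F)$ of sections of a field bundle $F\to M$.
\begin{itemize}[leftmargin=5mm,itemsep=2pt]
\item If $M$ is closed and oriented and $S$ is a \emph{local} action, the critical plots of $S$ form a thickened smooth set, namely the Euler--Lagrange locus \cite[Thm.~3.17]{GS25}. Whether critical plots are functorial for a general $S$ is left undecided.
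\item If a map $Q$ is \emph{already defined} on all of $\CF$, its Taylor series at $\phi$ and its restriction to the infinitesimal neighborhood $\D_{\phi,\CF}$ determine each other \cite[Prop.~3.23, Thm.~3.32]{GS25}. This does not say which series arise.
\end{itemize}
Here we remove the hypotheses of the first theorem and find the exact converse of the second. The two questions belong together. A perturbative theory is often given only by a list of vertices whose differential orders grow without bound. No finite-order Lagrangian has such an expansion, so a non-perturbative version has to be sought among more general functionals.

\paragraph{The setting.}
Let $Y$ be a Fr\'echet space, for instance $\R$ or the sections of a vector bundle. After a choice of fiberwise coordinates we consider
\[
\Hom(\CF,Y)\;\xrightarrow{\ \text{restrict}\ }\;\Hom(\D_{\phi,\CF},Y)\;\xrightarrow{\ \text{Taylor coefficients}\ }\;\{\text{formal power series on }T_\phi\CF\}.
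\]
We show that the second map is bijective and determine the image of the first. Apart from trivial cases, the first map is onto exactly when $M$ is compact.

\begin{literature}[\bf Field spaces in the Cahiers topos]
The topos is due to Dubuc \cite{Du79}. The variational principle for local Lagrangians is treated in smooth sets in \cite[\S5.3]{GS23}, and in thickened smooth sets in \cite[\S3.3]{GS25}, including a version on noncompact spacetimes. Convenient vector spaces embed fully into the topos \cite{Ko86}\cite{KR87}. Giotopoulos, Khavkine, Sati and Schreiber \cite{GKSS26} prove that infinite jet bundles are \emph{reduced}, meaning that their infinitesimal structure is generated by their smooth structure. They note that their argument applies to additive objects obeying Hadamard's lemma. We use that argument as the first step of Prop.~\ref{reduced}.
\end{literature}

\begin{literature}[\bf Borel's theorem in infinite dimensions]
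Wells \cite{We73} proved Borel's theorem on Banach spaces that have bump functions with bounded derivatives; see \cite[\S15]{KM97}. Belitskii and Rayskin \cite[Thm.~4.2]{BR17} replaced the bump function by a \emph{K-map}, a bounded smooth map equal to the identity near $0$, again with bounded derivatives. They ask whether some Banach space has no K-map \cite[\S5]{BR17}. In \cite{BR18} they extend germs, though not formal series, on $C^\infty[0,1]$. Colombeau \cite{Co79} studied the problem on locally convex spaces and showed that it can fail on Fr\'echet spaces such as $\R^\N$. Property (DN), and its link with the one-variable Borel map, are due to Vogt \cite{Vo77}. We know of no earlier Borel theorem for smooth functions \emph{on} the space $C^\infty(M)$, and of no earlier counterexample on a Banach space.
\end{literature}

\noindent{\bf Our approach.} Two ideas do most of the work.
\begin{itemize}[leftmargin=5mm,itemsep=2pt]
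\item We choose fiberwise coordinates along a whole plot of fields. In these coordinates criticality can be tested on variations that are constant along the probe, and constant variations are stable under pullback.
\item The usual proof of Borel's theorem uses one cutoff in each degree. We expand the fields in Fourier modes and give each \emph{monomial} its own cutoff, whose width shrinks polynomially with the frequencies. Rapid decay of Fourier coefficients absorbs the resulting losses.
\end{itemize}

\paragraph{Structure and outline of results.}
\begin{itemize}[leftmargin=5mm,itemsep=2pt]
\item In \S\ref{sec-spaces}, we show that all field spaces are reduced (Prop.~\ref{reduced}) and compute the maps out of an infinitesimal neighborhood (Prop.~\ref{formal}).
\item In \S\ref{sec-theory}, we prove the results on field theory.
\begin{itemize}[leftmargin=6mm]
\item[--] \S\ref{sec-crit} gives the variational principle for arbitrary functionals (Thm.~\ref{crit}).
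\item[--] \S\ref{sec-pert} characterizes the perturbative expansions of global functionals (Thm.~\ref{main}).
\item[--] \S\ref{sec-local} realizes local vertices of unbounded order by an Euler--Lagrange operator (Thm.~\ref{local}), and decides the extension problem for on-shell observables of free theories (Cor.~\ref{free}).
\end{itemize}
\item The Appendix \S\ref{sec-app} is independent of the rest. It contains the Borel theorem on rapidly decreasing sequences (Thm.~\ref{borel}), the characterization by (DN) (Thm.~\ref{DN}), and the Banach counterexample (Thm.~\ref{banach}).
\end{itemize}

\section{Thickened field spaces}\label{sec-spaces}

\subsection{Probes and Fr\'echet spaces}

Manifolds are finite-dimensional, Hausdorff, second countable and without boundary. Vector spaces are real. A map between Fr\'echet spaces is \emph{smooth} if it takes smooth maps out of each $\R^k$ to smooth maps. Equivalently, its iterated directional derivatives $\dd^nf:X\times X^n\to Y$ exist and are continuous. On Banach spaces this is the usual notion; see \cite[Ch.~I]{KM97}.

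A \emph{probe} is a space $U=\R^k\times\D$, where $\CO(\D)=\R\oplus V$ with $V$ a finite-dimensional nilpotent ideal. Thickened smooth sets are the sheaves on probes. The \emph{body} of a $U$-plot is its restriction to $\R^k$. The infinitesimal neighborhood $\D_{\phi,\CX}\subset\CX$ of a point $\phi$ consists of the plots whose body is constant at $\phi$.

For each probe fix a presentation $\CO(\D)=C^\infty(\R^m)/(g_1,\dots,g_l)$ supported at the origin, with $m=0$ if $V=0$. Write $\widetilde U=\R^k_u\times\R^m_y$, with inclusion $i:U\to\widetilde U$. By \cite[Cor.~4.3, Thm.~4.8]{GS25}, every map of probes $f:U'\to U$ has a smooth lift $\widetilde f:\widetilde U'\to\widetilde U$ with $\widetilde f\circ i'=i\circ f$.

Following \cite{Ko86}\cite{KR87}, a Fr\'echet space $X$ is a thickened smooth set with plots
\begin{equation}\label{plots}
X(U)\;=\;C^\infty(\widetilde U,X)\Big/\sum_j g_j\,C^\infty(\widetilde U,X)\;\cong\;C^\infty(\R^k,X)\otimes\CO(\D).
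\end{equation}
The isomorphism is Taylor expansion in $y$, and pullback along $f$ is composition with $\widetilde f$. In particular, a plot of $X$ vanishes if its restriction to each $\{u\}\times\D$ vanishes.

The $U$-plots of a \emph{field space} $\CF=\mathbf{\Gamma}_M(F)$ are the maps $U\times M\to F$ over $M$. For a vector bundle $E$, this agrees with \eqref{plots} for the Fr\'echet space $X=\Gamma_M(E)$.

\subsection{Field spaces are reduced}

\begin{lemma}[\bf Fiberwise coordinates along a plot]\label{chart}
Let $\psi_0\in\CF(\R^k)$. There are a vector bundle $E\to M$ and a smooth map $a:\R^k\times E\to F$ over $M$, with $a(u,0_x)=\psi_0(u,x)$, having the following properties.
\begin{itemize}
\item[\bf(i)] The map $(u,e)\mapsto(u,a(u,e))$ restricts to a diffeomorphism from an open neighborhood $\CU$ of the zero section onto an open neighborhood $\CV$ of the graph of $\psi_0$.
\item[\bf(ii)] Put $X=\Gamma_M(E)$ and let $\widehat a:\R^k\times X\to\CF$ be the induced morphism. Let $v:U'\to\R^k$ be a map of probes with body $v_0$. Then $\xi\mapsto\widehat a(v,\xi)$ is a bijection from the plots in $X(U')$ with zero body to the plots in $\CF(U')$ with body $v_0^*\psi_0$.
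\end{itemize}
\end{lemma}
\begin{proof}
Regard $\psi_0$ as a section of $\R^k\times F\to\R^k\times M$. A fiberwise exponential map, cut off away from the zero section, gives a globally defined map on $\psi_0^*VF$ with property (i) \cite[Lem.~3.30, Prop.~3.31]{GS25}. Since $\R^k$ is contractible, $\psi_0^*VF\cong\R^k\times E$ for some $E$.

A map from $U'\times M$ to a manifold factors through an open subset as soon as its body does. Thus $(v,\xi)$ factors through $\CU$ if $\xi$ has zero body, and $(v,\psi')$ factors through $\CV$ if $\psi'$ has body $v_0^*\psi_0$. The diffeomorphism in (i) now gives (ii).
\end{proof}

For $k=0$ and $\psi_0=\phi$ we take $E=\phi^*VF$, so that $X=T_\phi\CF$. Then (ii) is the isomorphism $\Psi_a:\D_{0,X}\xrightarrow{\sim}\D_{\phi,\CF}$ of \cite[Prop.~3.31]{GS25}.

\begin{proposition}[\bf Unique thickening of smooth maps]\label{reduced}
Let $\mathcal A$ be a Fr\'echet space or a field space, and let $\CX$ be any thickened smooth set. Every morphism $Q:\mathcal A\to\CX$ of the underlying smooth sets extends uniquely to a morphism of thickened smooth sets.
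\end{proposition}
\begin{proof}
Every $\psi\in\mathcal A(U)$ equals $i^*p$ for some $p\in\mathcal A(\widetilde U)$. For Fr\'echet spaces this is \eqref{plots}. For field spaces, apply Lem.~\ref{chart} to the body of $\psi$, write $\psi=\widehat a(u,\xi)$, and lift $\xi$. We are therefore forced to put $Q(\psi):=i^*Q(p)$. If this is independent of $p$, it is natural, because $\widetilde f^*p$ lifts $f^*\psi$. It remains to prove independence.

\emph{Fr\'echet spaces} (as in \cite{GKSS26}). Two lifts satisfy $p'=p+\sum_jg_j\mu_j$ with $\mu_j$ smooth. Define a plot on $\widetilde U\times\R^l$ by $P(z,t)=p(z)+\sum_jt_j\mu_j(z)$. Then $p=P\circ(\id,0)$ and $p'=P\circ(\id,g)$, while $(\id,0)\circ i=(\id,g)\circ i$. Hence $i^*Q(p)=i^*Q(p')$.

\emph{Field spaces.} If $M$ is noncompact, a lift $p$ may leave the chart for arbitrarily small $y$, so we first shrink it. Choose a smooth $r:\R^k\times M\to(0,\infty)$ such that $(u,p(u,y,x))\in\CV$ whenever $|y|\le r(u,x)$. Choose a smooth $\chi:\R\to[0,1]$ supported in $[-1,1]$ and equal to $1$ near $0$. Define a morphism of smooth sets
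\[
\widehat p:\R^k\times C^\infty(M,\R^m)\longrightarrow\CF,\qquad \widehat p(u,\eta)(x)=p(u,\eta(x),x),
\]
and two plots of its Fr\'echet source,
\[
c(u,y)=(u,\ x\mapsto y),\qquad c'(u,y)=\big(u,\ x\mapsto\chi(|y|^2/r(u,x)^2)\,y\big).
\]
These have the same $y$-derivatives along $y=0$, so $i^*c=i^*c'$. Now $p=\widehat p\circ c$; put $p'=\widehat p\circ c'$. The Fr\'echet case, applied to $Q\circ\widehat p$, gives $i^*Q(p)=i^*Q(p')$.

The plot $p'$ agrees with $p$ near $\{y=0\}$, so it also lifts $\psi$. It takes values in the chart, so $p'=\widehat a(u,\xi')$ for some $\xi'\in X(\widetilde U)$ vanishing at $y=0$. By Lem.~\ref{chart}(ii), $i^*\xi'=\xi$. The Fr\'echet case, applied to $Q\circ\widehat a$, shows that $i^*Q(p')$ depends only on $\xi$, hence only on $\psi$.
\end{proof}

From now on we identify a smooth map out of such a space with its thickening.

\subsection{Maps out of an infinitesimal neighborhood}

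A \emph{formal series} on $X$ with values in $Y$ is a sequence $(A_n)_{n\ge0}$ of continuous symmetric $n$-linear maps $A_n:X^n\to Y$. We write $\widehat\CO(X,Y)$ for the space of these. A smooth $f$ \emph{realizes} the series if $\dd^nf(0)=A_n$ for all $n$. Let $\D_n$ be the probe with algebra $\R[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2)$. We extract coefficients on $\D_n$ as in \cite[Prop.~3.23]{GS25}, but no longer assume that the map is defined beyond $\D_{0,X}$.

\begin{proposition}[\bf Infinitesimal maps are formal series]\label{formal}
For Fr\'echet spaces $X,Y$, there is a bijection $\widehat\CO(X,Y)\cong\Hom(\D_{0,X},Y)$. It sends $(A_n)$ to $q(\xi)=\sum_n\frac1{n!}A_n(\xi,\dots,\xi)$, and its inverse is
\begin{equation}\label{coeff}
A_n(h_1,\dots,h_n)\;=\;\text{the coefficient of }\eps_1\cdots\eps_n\text{ in }q(\eps_1h_1+\dots+\eps_nh_n).
\end{equation}
The restriction of a smooth $f:X\to Y$ corresponds to $(\dd^nf(0))_n$.
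\end{proposition}
\begin{proof}
The partial sums of the series are smooth maps. On a plot $\xi\in C^\infty(\R^k,X)\otimes V$ with $V^{N+1}=0$ their values stabilize from degree $N$ on. So $q$ is a morphism, and expanding gives \eqref{coeff}. For a smooth $f$, the coefficient in \eqref{coeff} is $\partial_{t_1}\cdots\partial_{t_n}f(\sum t_ih_i)|_{t=0}$ by \eqref{plots}.

Now let $q$ be any morphism and define $A_n$ by \eqref{coeff}. Evaluating $q$ on the probes $\R^k\times\D_n$ shows that $A_n$ is smooth, hence continuous. Naturality under permutations of the $\eps_i$ shows that it is symmetric. Naturality under $\eps_1\mapsto t\eps_1$ gives $A_n(th_1,h_2,\dots)=tA_n(h_1,h_2,\dots)$. Differentiating at $t=0$ shows that $A_n$ is linear in $h_1$.

Subtracting the morphism defined by $(A_n)$, we may assume that all coefficients \eqref{coeff} vanish, and must show $q=0$. By \eqref{plots} it suffices to consider probes with $k=0$. A plot $\sum_{j=1}^pv_jh_j$ with $v_j\in V$ is a pullback of the plot $\zeta=\sum_jt_jh_j$ over $\R[t_1,\dots,t_p]/(t)^{N+1}$.

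Given a multi-index $\mu$ with $n=|\mu|\le N$, partition $\{1,\dots,n\}$ into sets $B_j$ of sizes $\mu_j$. The algebra map $t_j\mapsto\sum_{i\in B_j}\eps_i$ takes $\zeta$ to a plot of the form appearing in \eqref{coeff}. The coefficient of $\eps_1\cdots\eps_n$ in the image of $q(\zeta)$ is $\mu!$ times the coefficient of $t^\mu$ in $q(\zeta)$. Hence $q(\zeta)=0$.
\end{proof}

\section{Field theory beyond locality}\label{sec-theory}

\subsection{The critical set of an arbitrary functional}\label{sec-crit}

Recall from \cite[Def.~3.16]{GS25} that $\psi\in\CF(U)$ is \emph{critical} for $S:\CF\to\R$ if $\partial_tS(\psi_t)|_{t=0}=0$ for every $\psi_t\in\CF(U\times\R)$ restricting to $\psi$ at $t=0$. Denote the set of such plots by $\Crit(S)(U)$.

The plots of $T\CF\cong\mathbf{\Gamma}_M(VF)$ are the plots of $\CF$ on $U\times\D_1$ \cite[Prop.~2.28]{GS25}. Let $\dd S:T\CF\to\R$ take the coefficient of $\eps=\eps_1$ in the value of $S$. It is fiberwise linear, by \eqref{dS} below. So it is a section of the internal dual $T^*\CF$, whose $U$-plots over $\psi$ are the fiberwise linear morphisms $U\times_\CF T\CF\to\R$.

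We also use the variational cotangent bundle $T^*_{\rm var}\CF=\mathbf{\Gamma}_M(V^*F\otimes\Dens_M)$. We take densities in place of top forms, so no orientation is needed.

\begin{definition}[\bf Regular functionals]
Let $K\subset M$ be compact. A smooth $S:\CF\to\R$ is \emph{regular with support in $K$} if $S(\psi)$ depends only on $\psi|_K$ and $\dd S=\int_M\langle\EL_S,-\rangle$, for a smooth section $\EL_S$ of $T^*_{\rm var}\CF$ whose values are supported in $K$.
\end{definition}

By Prop.~\ref{reduced}, it suffices to give $\EL_S$, and to check this identity, on Cartesian probes. A local action on a closed manifold is regular, so the next theorem contains \cite[Thm.~3.17]{GS25}.

\begin{theorem}[\bf Functoriality of every critical set]\label{crit}
Let $F\to M$ be any fiber bundle and $S:\CF\to\R$ any smooth map. Then:
\begin{itemize}
\item[\bf(i)] $\Crit(S)$ is a thickened smooth subset of $\CF$.
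\item[\bf(ii)] It is the pullback of $\dd S:\CF\to T^*\CF$ along the zero section.
\item[\bf(iii)] If $S$ is regular, it is the pullback of $\EL_S:\CF\to T^*_{\rm var}\CF$ along the zero section.
\end{itemize}
\end{theorem}
\begin{proof}
Let $Z$ be the pullback in (ii). It is a thickened smooth set, and $\psi\in Z(U)$ means that $\dd S$ vanishes on every tangent plot over $f^*\psi$, for every $f:U'\to U$. Restricting a variation $\psi_t$ to $U\times\D_1$ shows that $Z(U)\subset\Crit(S)(U)$.

Conversely, let $\psi$ be critical. Apply Lem.~\ref{chart} to its body and write $\psi=\widehat a(u,\xi)$. Define a smooth map, linear in its last variable, by
\[
D:\R^k\times X\times X\to\R,\qquad D(u,h,h')=\partial_t\,S\big(\widehat a(u,h+th')\big)\big|_{t=0}.
\]
For each fixed $h\in X$, the plot $\widehat a(u,\xi+th)$ is a variation of $\psi$. Therefore
\begin{equation}\label{const}
D(u,\xi,h)=0\ \text{ in }\CO(U)\qquad\text{for all }h\in X.
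\end{equation}
Let $f:U'=\R^{k'}\times\D'\to U$, and put $v=f^*u$ and $\xi'=f^*\xi$. By Lem.~\ref{chart}(ii) on $U'\times\D_1$, every tangent plot over $f^*\psi$ is $\widehat a(v,\xi'+\eps\zeta)$ for a unique $\zeta\in X(U')$. This parametrization is linear, being the vertical derivative $J_a$ of $a$. Lifting to $\widetilde U'$ gives
\begin{equation}\label{dS}
\dd S\big(\widehat a(v,\xi'+\eps\zeta)\big)=D(v,\xi',\zeta)=\sum_jw_j\,D(v,\xi',\zeta_j).
\end{equation}
Here $\zeta=\sum_jw_j\zeta_j$, with $(w_j)$ a basis of $\CO(\D')$ and $\zeta_j\in C^\infty(\R^{k'},X)$.

On $\{u'\}\times\D'$, the plot $\zeta_j$ is the constant $h=\zeta_j(u')$. So $D(v,\xi',\zeta_j)$ restricts there to a pullback of \eqref{const}, and vanishes. Since $u'$ is arbitrary, \eqref{dS} vanishes and $\psi\in Z(U)$. This proves (i) and (ii), and shows that \eqref{const} is equivalent to criticality.

If $S$ is regular, then $D(u,\xi,h)=\int_M\langle\omega,h\rangle$, where
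\[
\omega=J_a(u,\xi)^*\EL_S(\psi)\ \in\ C^\infty\big(\R^k,\Gamma_M(E^*\otimes\Dens_M)\big)\otimes\CO(\D).
\]
Applying the fundamental lemma of the calculus of variations to each coefficient, \eqref{const} is equivalent to $\omega=0$. Since $(u,\xi)$ factors through $\CU$, where $J_a$ is invertible, this is equivalent to $\EL_S(\psi)=0$.
\end{proof}

The theorem uses that $\CF$ is a space of sections. It fails on general thickened smooth sets, even on on-shell spaces.

\begin{example}[\bf Failure on a singular space]
Let $\CX=\Crit(xyz)=\{xy=yz=zx=0\}\subset\R^3$ and let $S=y$. Consider the plot $\psi(u)=(u,0,0)$. Any variation of it inside $\CX$ satisfies $xy=0$, hence $u\,\partial_ty(u,0)=0$, hence $\partial_ty(u,0)=0$. So $\psi$ is critical. Its restriction to $u=0$ admits the variation $(0,t,0)$ and is not critical.
\end{example}

\subsection{Which perturbative theories are infinitesimal restrictions}\label{sec-pert}

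Fix a field $\phi$ and fiberwise coordinates $a$ along it. Put $E=\phi^*VF$, $X=\Gamma_M(E)$ and $X^\vee=\Gamma_M(E^*\otimes\Dens_M)$. We will use a smooth map
\begin{equation}\label{b}
b:F\to E\ \text{ over }M,\qquad b\circ a=\id\ \text{ near the zero section}.
\end{equation}
To obtain it, multiply $a^{-1}:\CV\to E$ by a smooth function on $F$ that is supported in $\CV$ and equals $1$ near the closed set $\phi(M)$. The induced morphism $\widehat b:\CF\to X$ is inverse to $\Psi_a$ on $\D_{\phi,\CF}$.

Let $\fs$ be the Fr\'echet space of sequences $x=(x_j)_{j\ge1}$ for which all the norms $\|x\|_r=\sup_jj^r|x_j|$ are finite. It carries the pairing $\langle x,x'\rangle=\sum_jx_jx'_j$.

\begin{lemma}[\bf Fourier coordinates over a compact set]\label{fourier}
Let $K\subset O\subset M$, with $K$ compact and $O$ open. There are a compact $K'\subset O$ and continuous linear maps $\sfc:X\to\fs$ and $\sfr:\fs\to X$ such that:
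\begin{itemize}
\item[\bf(i)] $\sfr\sfc h=h$ on $K$, while $\sfc h$ depends only on $h|_{K'}$, and $\sfr x$ is supported in $K'$.
\item[\bf(ii)] The transposes for $\langle-,-\rangle$ and $\int_M\langle-,-\rangle$ are continuous maps $\sfc^t:\fs\to X^\vee$ and $\sfr^t:X^\vee\to\fs$, and $\sfc^tx$ is supported in $K'$.
\end{itemize}
\end{lemma}
\begin{proof}
Cover $K$ by finitely many charts $O_j\subset O$ that trivialize $E$, each identified with an open subset of the torus $T^d$, $d=\dim M$. Choose $\theta_j\in C_c^\infty(O_j)$ with $\sum_j\theta_j^2=1$ on $K$, and let $K'$ be the union of their supports. Put $\sfc h=(\theta_jh)_j\in C^\infty(T^d,\R^R)$ and $\sfr((f_j)_j)=\sum_j\theta_jf_j$.

The real Fourier basis, ordered by frequency, identifies $C^\infty(T^d,\R^R)$ with $\fs$ and the $L^2$ pairing with $\langle-,-\rangle$. If this space is finite-dimensional, pad with zeros. The transposes are given by the same formulas for the bundle $E^*\otimes\Dens_M$.
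\end{proof}

\begin{definition}[\bf Uniform support]
A series $(A_n)\in\widehat\CO(X,Y)$ is \emph{uniformly supported} if, for each continuous seminorm $|\cdot|$ on $Y$, there is a compact $K\subset M$ such that
\[
|A_n(h_1,\dots,h_n)|=0\quad\text{whenever $n\ge1$ and some $h_i$ vanishes on $K$.}
\]
\end{definition}

For $Y=\R$ the $A_n$ are compactly supported distributions on $M^n$, and the condition says that they are supported in $K^n$ for one $K$. It places no restriction on their size or their order.

\begin{theorem}[\bf Borel theorem for field spaces]\label{main}
Let $F\to M$ be any fiber bundle, $\phi$ a section, and $Y$ a Fr\'echet space. Then:
\begin{itemize}
\item[\bf(i)] $\Psi_a$ induces a bijection $\Hom(\D_{\phi,\CF},Y)\cong\widehat\CO(T_\phi\CF,Y)$.
\item[\bf(ii)] A morphism $\D_{\phi,\CF}\to Y$ extends to $\CF$ if and only if its series is uniformly supported.
\item[\bf(iii)] Suppose that $Y\ne0$ and that the fibers of $F$ have positive dimension. Then the restriction map $\Hom(\CF,Y)\to\Hom(\D_{\phi,\CF},Y)$ is surjective if and only if $M$ is compact.
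\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Lem.~\ref{chart} and Prop.~\ref{formal}.

Necessity in (ii) is the familiar local compactness of the support of a functional (cf.\ \cite{BDLR18}). Let $Q$ be an extension and put $f=Q\circ\widehat a:X\to Y$. Since $\dd f$ is continuous at $(0,0)$, there are an open neighborhood $B$ of $0$ and a $C^r$-seminorm over a compact set $K_0$ such that
\[
|\dd f(h)h'|\le C\|h'\|_{C^r(K_0)}\qquad(h\in B).
\]
Let $K$ be a compact neighborhood of $K_0$. If $h'$ vanishes on $K$, then $h\mapsto\dd f(h)h'$ maps $B$ into the closed subspace $\{y:|y|=0\}$. Its derivatives at $0$, namely $A_n(h',-,\dots,-)$, take values in the same subspace.

For sufficiency it is enough to realize the series by a smooth $f:X\to Y$, since $f\circ\widehat b$ is then an extension. Suppose first that there is one compact $K$ such that each $A_n$ vanishes whenever an argument vanishes on $K$. With $\sfc,\sfr$ from Lem.~\ref{fourier}, multilinearity gives
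\[
A_n(h_1,\dots,h_n)=A_n(\sfr\sfc h_1,\dots,\sfr\sfc h_n).
\]
By Thm.~\ref{borel}, some smooth $g:\fs\to Y$ realizes the series $A_n(\sfr-,\dots,\sfr-)$. Take $f=g\circ\sfc$.

In general, choose seminorms $0=|\cdot|_0\le|\cdot|_1\le\cdots$ defining $Y$, and corresponding compact sets $K_1\subset K_2\subset\cdots$. Choose $\theta_m\in C_c^\infty(M)$ equal to $1$ on $K_m$, and put $\theta_0=0$. For $m\ge1$ define $A_0^m=0$ and
\[
A^m_n(h_1,\dots,h_n)=A_n(\theta_mh_1,\dots,\theta_mh_n)-A_n(\theta_{m-1}h_1,\dots,\theta_{m-1}h_n)\qquad(n\ge1).
\]
Both terms are congruent to $A_n(h_1,\dots,h_n)$ modulo the closed subspace $Y_{m-1}=\{y:|y|_{m-1}=0\}$. So $(A^m_n)_n$ takes values in $Y_{m-1}$. It satisfies the hypothesis of the first case, with the compact set $\operatorname{supp}\theta_m\cup\operatorname{supp}\theta_{m-1}$, and is therefore realized by a smooth $f^m:X\to Y_{m-1}$.

Each seminorm $|\cdot|_m$ vanishes on all but finitely many terms of $f=A_0+\sum_mf^m$. So this sum converges with all derivatives along every plot. Its Taylor coefficients telescope to $A_n$.

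For (iii), take $K=M$ if $M$ is compact. Otherwise choose points $x_n$ leaving every compact set, nonzero $\ell_n\in E_{x_n}^*$, and a nonzero $y\in Y$. The series $A_n(h_1,\dots,h_n)=\prod_i\ell_n(h_i(x_n))\,y$ is not uniformly supported.
\end{proof}

\subsection{Local vertices and on-shell observables}\label{sec-local}

Thm.~\ref{main} produces a functional whose first variation is, in general, only a distribution. For local vertices we can obtain a smooth Euler--Lagrange operator. We start from the two-term cyclic $L_\infty[1]$-algebras that \cite[\S3.4]{GS25} attaches to a Lagrangian, but do not assume that there is a Lagrangian.

\begin{definition}[\bf Local perturbative theory]
A \emph{local perturbative theory} at $\phi$ is a sequence of symmetric multidifferential operators $q_n:X^n\to X^\vee$, $n\ge0$, such that $\int_M\langle q_n(h_1,\dots,h_n),h_0\rangle$ is symmetric in $h_0,\dots,h_n$ whenever one of them has compact support. The order of $q_n$ may depend on $n$.
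\end{definition}

\begin{theorem}[\bf Non-perturbative completion]\label{local}
Let $(q_n)$ be a local perturbative theory on any $M$, and let $\mathfrak W$ be any open cover of $M$. There are a locally finite family of compact sets $K_\beta$, each inside a member of $\mathfrak W$, and regular functionals $S_\beta$ with support in $K_\beta$, such that:
\begin{itemize}
\item[\bf(i)] The section $\EL=\sum_\beta\EL_{S_\beta}$ of $T^*_{\rm var}\CF$ satisfies, for every plot $\xi$ of $\D_{0,X}$,
\[
J_a(\xi)^*\EL(\Psi_a\xi)=\sum_{n\ge0}\tfrac1{n!}\,q_n(\xi,\dots,\xi).
\]
\item[\bf(ii)] If $M$ is compact and $q_0=0$, then $\phi$ is critical for $S=\sum_\beta S_\beta$, and $\Psi_a$ identifies $\D_{\phi,\Crit(S)}$ with the Maurer--Cartan locus $\{\xi:\sum_n\frac1{n!}q_n(\xi,\dots,\xi)=0\}$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose a locally finite open refinement $(O_\beta)$ of $\mathfrak W$ and a partition of unity $\lambda_\beta\in C_c^\infty(O_\beta)$. Put $A_{\beta,0}=0$ and define symmetric forms
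\[
A_{\beta,n+1}(h_0,\dots,h_n)=\frac1{n+1}\sum_{i=0}^n\int_M\lambda_\beta\,\big\langle q_n(h_0,\dots,h_{i-1},h_{i+1},\dots,h_n),h_i\big\rangle.
\]
Integration by parts rewrites this as $\int_M\langle q_{\beta,n}(h_1,\dots,h_n),h_0\rangle$, where $q_{\beta,n}$ is a multidifferential operator with coefficients supported in $\operatorname{supp}\lambda_\beta$. Summing over $\beta$ with $h_0$ compactly supported, and using the symmetry assumption, gives $\sum_\beta q_{\beta,n}=q_n$.

Fix $\beta$. Apply Lem.~\ref{fourier} to a compact neighborhood $K\subset O_\beta$ of $\operatorname{supp}\lambda_\beta$, and put $K_\beta=K'$. Then
\[
A_{\beta,n+1}(\sfr x_0,\dots,\sfr x_n)=\big\langle x_0,\ \sfr^tq_{\beta,n}(\sfr x_1,\dots,\sfr x_n)\big\rangle .
\]
By Thm.~\ref{borel}(ii), this series is realized by some $g:\fs\to\R$ with a smooth gradient $\nabla g:\fs\to\fs$. As in the previous proof, $f=g\circ\sfc$ realizes $(A_{\beta,n})_n$. Moreover
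\[
\dd f(h)h'=\int_M\langle G(h),h'\rangle,\qquad G=\sfc^t\circ\nabla g\circ\sfc:X\to X^\vee,
\]
where $G$ is smooth with values supported in $K_\beta$. Differentiating this identity at $0$ gives $\dd^nG(0)=q_{\beta,n}$.

Put $S_\beta=f\circ\widehat b$. By the chain rule it is regular with support in $K_\beta$, and
\[
\EL_{S_\beta}(\psi)=J_b(\psi)^*G(b\circ\psi),
\]
where $J_b$ is the vertical derivative of $b$. By \eqref{b}, $J_a(\xi)^*\EL_{S_\beta}(\Psi_a\xi)=G(\xi)$ on $\D_{0,X}$. Prop.~\ref{formal} and summation over $\beta$ give (i). If $M$ is compact, the sum is finite, and (ii) follows from Thm.~\ref{crit}(iii).
\end{proof}

The cover $\mathfrak W$ can be arbitrarily fine, but a local Lagrangian need not exist.

\begin{example}[\bf Nonlocality is needed]
On $M=S^1$ with $F=M\times\R$, take the vertices $\int\prod_{i=1}^n\partial^nh_i$ for $n\ge2$. They give
\[
q_{n-1}(h_1,\dots,h_{n-1})=(-1)^n\,\partial^n\textstyle\prod_i\partial^nh_i,
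\]
of order $2n$. A Lagrangian of order $r$ has an Euler--Lagrange operator of order at most $2r$, and so do all its Taylor coefficients. Hence no finite-order Lagrangian has these vertices, although Thm.~\ref{local} applies.
\end{example}

On shell, the extension problem depends on the field equation and not only on $M$. Recall that a Fr\'echet space with increasing seminorms $\|\cdot\|_k$ has \emph{property} (DN) if
\begin{equation}\label{DNdef}
\exists\,p\ \ \forall\,k\ \ \exists\,K,C:\qquad\|x\|_k^2\le C\,\|x\|_p\,\|x\|_K\quad\text{for all }x.
\end{equation}

\begin{corollary}[\bf Observables of free theories]\label{free}
Let $P$ be a linear differential operator between vector bundles over $M$, let $\CF_P$ be its thickened zero locus, and let $P\phi=0$. Every morphism $\D_{\phi,\CF_P}\to\R$ extends to $\CF_P$ if and only if the Fr\'echet space $\ker P$ has {\rm(DN)}.
\end{corollary}
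\begin{proof}
The operator $P$ acts coefficientwise in \eqref{plots}, so $\CF_P$ is the thickened smooth set of $\ker P$. This is a closed subspace of a space of smooth sections, hence nuclear. Translate $\phi$ to $0$ and apply Prop.~\ref{formal} and Thm.~\ref{DN}.
\end{proof}

\begin{example}[\bf The plane and the disk]
Harmonic functions $h=\mathrm{Re}\sum_nc_nz^n$ on $\{|z|<R_0\}$, with $c_0$ real, carry the norms $\|h\|_R=\sum_n|c_n|R^n$ for $R<R_0$. On the plane, $\|h\|_R^2\le\|h\|_1\|h\|_{R^2}$ by Cauchy--Schwarz. So every perturbative on-shell observable extends, although the plane is noncompact.

On the unit disk, fix $\rho<1$ and put $R=\sqrt\rho$. For $h=\mathrm{Re}\,z^n$ and any $R'<1$, the ratio $\|h\|_R^2/(\|h\|_\rho\|h\|_{R'})=R'^{-n}$ is unbounded. So (DN) fails, and some perturbative observable has no extension.
\end{example}

\paragraph{Outlook.}
The extensions constructed here are not unique, and we do not claim that they inherit gauge symmetries of the series. A gauge-invariant version of Thm.~\ref{local} and a version of Cor.~\ref{free} for nonlinear equations are not proved here. Neither is the derived restriction theorem proposed in \cite[\S3.4]{GS25}.

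\section{Appendix}\label{sec-app}

This Appendix supplies the functional analysis used above and shows that its hypotheses are needed.

\subsection{Borel's theorem on rapidly decreasing sequences}

\begin{theorem}[\bf Borel theorem on $\fs$]\label{borel}
Let $Y$ be a Fr\'echet space and $(A_n)\in\widehat\CO(\fs,Y)$.
\begin{itemize}
\item[\bf(i)] The series is realized by a smooth $f:\fs\to Y$.
\item[\bf(ii)] Suppose that $Y=\R$ and that, for all $n\ge1$, $A_n(x_1,\dots,x_n)=\langle x_1,G_n(x_2,\dots,x_n)\rangle$ with $G_n:\fs^{n-1}\to\fs$ continuous and multilinear. Then $f$ can be chosen so that $\dd f(x)x'=\langle\nabla f(x),x'\rangle$ for a smooth map $\nabla f:\fs\to\fs$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Construction.} Let $|\cdot|_m$ be increasing seminorms defining $Y$; for $Y=\R$ take the absolute value. Let $e_j$ be the unit vectors of $\fs$. For $J=(j_1,\dots,j_n)\in\N^n$ put
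\[
[J]=j_1\cdots j_n,\qquad\alpha_J=\tfrac1{n!}A_n(e_{j_1},\dots,e_{j_n}).
\]
By continuity of $A_n$, for fixed $n$ and $m$ the numbers $|\alpha_J|_m$ grow at most polynomially in $[J]$. We may therefore choose $R_n\ge0$ large and then $\delta_n\in(0,1]$ small so that the numbers $\eps_J=\delta_n[J]^{-R_n}$ satisfy
\begin{equation}\label{small}
\sum_{J\in\N^n}|\alpha_J|_n\,[J]^n\,\eps_J\le(2n)^{-n}.
\end{equation}
Fix $\rho\in C_c^\infty(\R)$ with $\rho(t)=t$ near $0$ and $|\rho(t)|\le\min(1,|t|)$. Put $\rho_J(t)=\eps_J\,\rho(t/\eps_J)$ and
\begin{equation}\label{series}
f=A_0+\sum_{n\ge1}\sum_{J\in\N^n}\alpha_Jf_J,\qquad f_J(x)=\prod_{\nu=1}^n\rho_J(x_{j_\nu}).
\end{equation}

\emph{Smoothness.} Fix a smooth $c=(c_j):\R^k\to\fs$, a compact $B\subset\R^k$ and an order $l$. The sequence $\gamma_j=\max_{|\mu|\le l}\sup_B|\partial^\mu c_j|$ is rapidly decreasing, and in particular bounded. By the chain rule there is $C\ge1$, independent of $n$, $J$ and $j$, such that on $B$ and for $|\mu|\le l$,
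\[
|\partial^\mu\rho_J(c_j)|\le C\eps_J^{1-|\mu|},\qquad
|\partial^\mu\rho_J(c_j)|\le C\eps_J^{-|\mu|}\gamma_j,\qquad
|\partial^\mu\rho'_J(c_j)|\le C\eps_J^{-|\mu|}.
\]
For $\mu=0$, the first bound holds with constant $1$. The Leibniz rule expands $\partial^\mu f_J(c)$ into at most $n^l$ terms, and in each of them at most $l$ factors are differentiated. Hence
\begin{equation}\label{two}
|\partial^\mu f_J(c)|\le n^lC^l\,\eps_J^{\,n-l}
\qquad\text{and}\qquad
|\partial^\mu f_J(c)|\le n^lC^n\,\eps_J^{-l}\prod_{\nu=1}^n\gamma_{j_\nu}.
\end{equation}
Fix $m$ and put $\Sigma_n=\sum_{J\in\N^n}|\alpha_J|_m\sup_B|\partial^\mu f_J(c)|$. Each $\Sigma_n$ is finite by the second bound, since $|\alpha_J|_m\eps_J^{-l}$ grows polynomially and $\gamma$ decreases rapidly. For $n\ge\max(m,l+1)$, the first bound and \eqref{small} give
\[
\Sigma_n\le C^ln^n\sum_{J\in\N^n}|\alpha_J|_n\,\eps_J\le C^l2^{-n}.
\]
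So \eqref{series} converges absolutely in $C^\infty(\R^k,Y)$ along every plot. Thus $f$ is smooth and may be differentiated termwise.

\emph{Taylor coefficients.} Take $c(t)=\sum_{i=1}^Nt_ih_i$. Near $t=0$, each $f_J(c)$ equals $\prod_\nu c_{j_\nu}$, which is homogeneous of degree $n$ in $t$. So only $n=N$ contributes to $\partial_{t_1}\cdots\partial_{t_N}f(c)|_{t=0}$, and the result is
\[
N!\sum_{J\in\N^N}\alpha_J\,h_{1,j_1}\cdots h_{N,j_N}=A_N(h_1,\dots,h_N).
\]
This proves (i).

\emph{The gradient.} Under the hypothesis of (ii), for all $n$ and $m'$ there are $C',r$ with
\begin{equation}\label{decay}
|\alpha_J|\le C'j_1^{-m'}(j_2\cdots j_n)^r.
\end{equation}
Both $\alpha_J$ and $\eps_J$ are symmetric in $J$, so the termwise gradient of \eqref{series} is
\[
\nabla f=\sum_{n\ge1}n\sum_{J\in\N^n}\alpha_J\,g_J\,e_{j_1},\qquad g_J(x)=\rho_J'(x_{j_1})\prod_{\nu=2}^n\rho_J(x_{j_\nu}).
\]
As in \eqref{two},
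\[
|\partial^\mu g_J(c)|\le n^lC^{l+1}\eps_J^{\,n-1-l}\qquad\text{and}\qquad|\partial^\mu g_J(c)|\le n^lC^n\eps_J^{-l}\prod_{\nu=2}^n\gamma_{j_\nu}.
\]
Note that $\|e_{j_1}\|_m=j_1^m$. For fixed $n$, the second bound and \eqref{decay} with $m'\ge m+lR_n+2$ show that
\[
n\sum_{J\in\N^n}|\alpha_J|\,j_1^m\sup_B|\partial^\mu g_J(c)|<\infty.
\]
For $n\ge\max(m,l+2)$, the first bound and \eqref{small} show that this quantity is at most $C^{l+1}2^{-n}$. So the series for $\nabla f$ converges absolutely in $C^\infty(\R^k,\fs)$ along every plot, which proves (ii).
\end{proof}

\subsection{The nuclear Fr\'echet spaces on which Borel's theorem holds}

Say that $X$ has the \emph{Borel property} if every series in $\widehat\CO(X,\R)$ is realized by a smooth function on $X$. We use Vogt's theorem that a nuclear Fr\'echet space has (DN) if and only if it is isomorphic to a closed subspace of $\fs$ \cite{Vo77}\cite[\S31]{MV97}. Part (i) below reduces the problem to lifting a linear map through the one-variable Borel map, which is the situation in which Vogt's condition first appeared.

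\begin{theorem}[\bf Borel property and (DN)]\label{DN}
$\,$
\begin{itemize}
\item[\bf(i)] Every Fr\'echet space with the Borel property has {\rm(DN)}.
\item[\bf(ii)] Every nuclear Fr\'echet space with {\rm(DN)} has the Borel property.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We may assume $X\neq0$. Choose $e\in X$ and $\ell\in X'$ with $\ell(e)=1$. For $p\ge1$ put
\[
Z_p=\big\{\lambda\in X':\ \text{for some }K\in\N,\ \ \lambda(x)^2\le K\|x\|_p\|x\|_K\text{ for all }x\big\}.
\]
This is a linear subspace containing every $\|\cdot\|_p$-bounded functional. We claim that $Z_p=X'$ for some $p$.

Otherwise choose $\lambda_n\in X'\setminus Z_n$ for each $n\ge1$. Let $f$ realize the series whose homogeneous terms are $\ell(x)^n\lambda_n(x)/n!$. Define $T:X\to C^\infty[-1,1]$ by $(Tx)(t)=\dd f(te)x$. This map is linear and continuous, since the derivatives of $f$ are jointly continuous and $[-1,1]$ is compact. Moreover
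\[
(Tx)^{(n)}(0)=\lambda_n(x)+n\,\lambda_n(e)\,\ell(x).
\]
Choose $p$ such that $\|Tx\|_{C^0}$ and $|\ell(x)|$ are bounded by a multiple of $\|x\|_p$. The interpolation inequality $|g^{(n)}(0)|^2\le C_n\|g\|_{C^0}\|g\|_{C^{2n}}$ on $[-1,1]$ shows that $x\mapsto(Tx)^{(n)}(0)$ lies in $Z_p$. Hence $\lambda_n\in Z_p$ for every $n$. For $n=p$ this is a contradiction, which proves the claim.

Fix such a $p$ and any $k$. The Banach space of $\|\cdot\|_k$-bounded functionals is the union, over $K\in\N$, of the closed, convex, symmetric sets on which $\lambda(x)^2\le K\|x\|_p\|x\|_K$ for all $x$. By Baire's theorem, one of them contains a ball of some radius $\delta>0$ about $0$. By the Hahn--Banach theorem, $\delta^2\|x\|_k^2\le K\|x\|_p\|x\|_K$. This is \eqref{DNdef}.

(ii) By Vogt's theorem we may assume $X\subset\fs$. The topology of $\fs$ is also given by the Hilbert norms $(\sum_jj^{2r}x_j^2)^{1/2}$. Each $A_n$ is bounded for one of these norms, so it extends to the closure of $X$ in the corresponding Hilbert space. Composing with the orthogonal projection onto that closure in each argument extends $A_n$ to $\fs$. Apply Thm.~\ref{borel} and restrict to $X$.
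\end{proof}

\subsection{Failure of Borel's theorem on a Banach space}

Every Banach space has (DN), so it is natural to ask whether Thm.~\ref{DN}(ii) needs nuclearity. It does, because smooth maps on $\ell^1$ obey a Cauchy estimate. The proof adapts the use of variational principles to rule out smooth bump functions on $\ell^1$ (cf.\ \cite{DGZ93}).

We use Ekeland's principle \cite{Ek74} in the following form. Let $\Phi$ be continuous and bounded above on a complete metric space, let $x_0$ be a point, and let $\eta>0$. Then there is $x$ with
\[
\Phi(x)\ge\Phi(x_0)+\eta\,d(x,x_0),\qquad\Phi(x')\le\Phi(x)+\eta\,d(x,x')\ \text{ for all }x'.
\]
Fix a free ultrafilter $\omega$ on $\N$. For a smooth $f:\ell^1\to\ell^1(\N^n)$ put
\[
\tau_nf(x)=\lim_{j_1\to\omega}\cdots\lim_{j_n\to\omega}\big(\dd^nf(x)(e_{j_1},\dots,e_{j_n})\big)_{j_1\dots j_n}.
\]
This is a bounded linear functional of $\dd^nf(x)$, so it is smooth in $x$.

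\begin{lemma}[\bf Cauchy estimate on $\ell^1$]\label{cauchy}
For all $x_0\in\ell^1$, $r>0$ and $n\ge1$,
\[
|\tau_nf(x_0)|\;\le\;r^{-n}\sup_{\|x-x_0\|\le nr}\|f(x)\|.
\]
\end{lemma}
\begin{proof}
Let $n=1$ and write $\tau=\tau_1f$. We may assume that the supremum $G$ of $\|f\|$ on the closed ball $B$ of radius $r$ about $x_0$ is finite. Fix $\eta>G/r$ and $\lambda>0$, and apply Ekeland's principle on $B$ to
\[
\Phi(x)=\|f(x)\|-\lambda\,(\tau(x)-\tau(x_0))^2.
\]
Since $\Phi(x_0)\ge0$, the resulting point $x$ satisfies
\begin{equation}\label{ek}
\eta\|x-x_0\|+\lambda(\tau(x)-\tau(x_0))^2\le G.
\end{equation}
In particular $x$ is interior to $B$. So for small $t>0$ and all $j$,
\[
\tfrac12\big(\Phi(x+te_j)+\Phi(x-te_j)\big)\le\Phi(x)+\eta t.
\]
Expand $f$ and the penalty term to first order. The errors are $o(t)$ uniformly in $j$, and the linear terms of the penalty cancel. Applying $\frac12(|s+s'|+|s-s'|)=\max(|s|,|s'|)$ in each coordinate gives
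\[
\tfrac12\sum_\pm\|f(x)\pm t\,\dd f(x)e_j\|\ \ge\ \|f(x)\|-|f_j(x)|+t\,|\partial_jf_j(x)|.
\]
Hence $t|\partial_jf_j(x)|-|f_j(x)|\le\eta t+o(t)$. Let $j\to\omega$, so that $f_j(x)\to0$, and then let $t\to0$. This gives $|\tau(x)|\le\eta$. By \eqref{ek}, $|\tau(x_0)|\le\eta+\sqrt{G/\lambda}$. Letting $\lambda\to\infty$ and $\eta\to G/r$ proves the case $n=1$.

For $n>1$, let $f_j:\ell^1\to\ell^1(\N^{n-1})$ be the part of $f$ with first index $j$, and put $g_j=\tau_{n-1}f_j$. For every finite set $H\subset\N$ we have $\sum_{j\in H}|g_j(x)|\le\|\dd^{n-1}f(x)\|$. So $g=(g_j)$ is the composite of $\dd^{n-1}f$ with a bounded linear map into $\ell^1$. It is therefore smooth, and $\tau_1g=\tau_nf$.

For any signs $\sigma_j$ we have $\|\sum_{j\in H}\sigma_jf_j\|\le\|f\|$ pointwise. The inductive hypothesis, applied to these sums, gives
\[
\|g(x)\|\le r^{-(n-1)}\sup_{\|x'-x\|\le(n-1)r}\|f(x')\|.
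\]
The case $n=1$, applied to $g$, completes the induction.
\end{proof}

\begin{theorem}[\bf A Banach space without the Borel property]\label{banach}
The space $\ell^1\oplus c_0$ does not have the Borel property. Moreover, no bounded smooth map $\ell^1\to\ell^1$ equals the identity near $0$.
\end{theorem}
\begin{proof}
Let $\Lambda=\bigsqcup_{n\ge1}\N^n$, a countable set. For $x\in\ell^1$ we have $x^{\otimes n}\in\ell^1(\N^n)\subset\ell^1(\Lambda)=c_0(\Lambda)'$. Suppose that a smooth function $h$ on $\ell^1\oplus c_0(\Lambda)$ realizes the series with homogeneous terms
\[
n^{2n}\,\langle x^{\otimes n},y\rangle,\qquad n\ge1.
\]
Then $f(x)=\partial_yh(x,0)$ is a smooth map $\ell^1\to\ell^1(\Lambda)$ with Taylor series $\sum_nn^{2n}x^{\otimes n}$. Let $f^n$ be its component in $\ell^1(\N^n)$. For distinct $j_1,\dots,j_n$, the $(j_1,\dots,j_n)$-entry of $\dd^nf^n(0)(e_{j_1},\dots,e_{j_n})$ is $n^{2n}$. Since $\omega$ is free, $\tau_nf^n(0)=n^{2n}$.

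By continuity, $\|f\|\le G$ on a ball of some radius $R>0$ about $0$. Lem.~\ref{cauchy} with $r=R/n$ gives $n^{2n}\le G\,(n/R)^n$ for all $n$, which is false.

Finally, if $g:\ell^1\to\ell^1$ is smooth and equals the identity near $0$, then $\tau_1g(0)=1$. Lem.~\ref{cauchy} gives $\sup_{\|x\|\le r}\|g(x)\|\ge r$ for all $r$, so $g$ is unbounded.
\end{proof}

Thus the Borel problem for Banach spaces, as stated in \cite[Question~4.1]{BR17}, has a negative answer in general, and $\ell^1$ is a Banach space without a smooth K-map, as asked for in \cite[\S5]{BR17}.

\end{document}
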